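\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\setlist{nosep,leftmargin=2.2em}
\setlist[enumerate]{label=\textup{(\arabic*)},ref=\arabic*}
\makeatletter
\renewcommand{\paragraph}{\@startsection{paragraph}{4}%
  \z@\z@{-\fontdimen2\font}{\normalfont\bfseries\itshape}}
\makeatother

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Tw}{\operatorname{Tw}}
\newcommand{\Fun}{\operatorname{Fun}}
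\newcommand{\thick}{\operatorname{thick}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\tPi}{\widetilde\Pi}

\title[Hom-finite nontopological triangulated categories]{Hom-finite nontopological triangulated categories\\ and strongly compact cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\raggedbottom
\begin{abstract}
Let $k$ be a field with enough derivations, such as $\mathbb C$, and let $\theta$ be an infinite cardinal. We prove that a Hom-finite nontopological triangulated category over $k$, in which any $<\theta$ objects generate an algebraic thick subcategory, exists if and only if $\theta$ is not $|k|^+$-strongly compact. Over an arbitrary field we obtain the analogous criterion for each bound on the cardinality of the Hom sets.
\end{abstract}
\maketitle

\section{Introduction and main result}

An \emph{algebraic} triangulated category is one with a dg enhancement. Such a category is also \emph{topological}, that is, equivalent to a full triangulated subcategory of the homotopy category of a stable model category.
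Muro, Schwede and Strickland gave the first category with neither property \cite{MSS}.
Rizzardo and Van den Bergh gave a category over a field with no dg enhancement \cite{RVdB}.
Hom-finite nontopological examples over algebraically closed fields come from a pretriangulated category of D\'iaz Cabrera and Muro \cite{DM}, whose octahedral axiom was verified by He and Le; see \cite[\S1]{Zhang}.

Let $\theta$ be an infinite cardinal. Following Zhang \cite{Zhang}, a triangulated category is \emph{$\theta$-dg enhanced} if $\thick(S)$ is algebraic for each set $S$ of fewer than $\theta$ objects.
Zhang proved that, for every $\theta$ and over every nonzero commutative ring, such a category need not be topological.
These examples are large. They have cardinality greater than $\aleph_3$ even for $\theta=\aleph_0$, and some of their Hom sets have at least $\theta$ elements.
We ask whether the phenomenon persists for small Hom sets, and in particular for Hom-finite categories.

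The answer is governed by the $\delta$-strongly compact cardinals of Bagaria and Magidor \cite{BM}, recalled in Definition~\ref{def_compact}.
Write $\Omega_k$ for the K\"ahler differentials of a field $k$ over $\mathbb Z$.
The triangulated categories in the following statements are essentially small.

\begin{maintheorem}
Let $k$ be a field with $\dim_k\Omega_k\geq232$ and let $\theta$ be an infinite cardinal. The following are equivalent:
\begin{enumerate}
\item every Hom-finite $\theta$-dg enhanced triangulated category over $k$ is algebraic;
\item every Hom-finite $\theta$-dg enhanced triangulated category over $k$ is topological;
\item $\theta$ is $|k|^+$-strongly compact.
\end{enumerate}
If \textup{(3)} fails, then \textup{(2)} has a counterexample which is proper and idempotent complete, and which has cardinality $|k|$ when $\theta\leq|k|$.
The equivalence of \textup{(1)} and \textup{(3)} holds for every field with $\Omega_k\neq0$.
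\end{maintheorem}

The hypothesis holds for every uncountable field of characteristic zero, and for $k_0(t_1,\dots,t_{232})$ with $k_0$ any field. The number $232$ has not been optimised.

\begin{corollary}\label{cor_complex}
A Hom-finite nontopological $\theta$-dg enhanced triangulated category over $\mathbb C$ exists if and only if no cardinal $\leq\theta$ is $\omega_1$-strongly compact. In particular, one exists whenever no cardinal $\leq\theta$ is measurable.
\end{corollary}

\begin{corollary}\label{cor_bound}
Let $k$ be any field and let $\lambda\geq|k|$ be infinite. Consider the $\theta$-dg enhanced triangulated categories over $k$ whose Hom sets have cardinality $\leq\lambda$. They are all algebraic if and only if they are all topological, if and only if $\theta$ is $\lambda^+$-strongly compact.
\end{corollary}

We also recover Zhang's theorem, with a bound on the size of the example.

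\begin{corollary}\label{cor_ring}
For every nonzero commutative ring $R$ and every infinite cardinal $\theta$, there is a nontopological $\theta$-dg enhanced triangulated category over $R$ of cardinality $\max(\theta,|R|)$ on which $R$ acts faithfully.
\end{corollary}

A $\theta$-dg enhanced category of cardinality $<\theta$ is algebraic, so this bound is optimal when $|R|\leq\theta$. For example, there is a countable nontopological category whose finitely generated thick subcategories are algebraic.

\begin{remark}
Over a finite field, every Hom-finite $\aleph_0$-dg enhanced category is algebraic (Proposition~\ref{prop_ultraproduct}).
Two cases of the Hom-finite problem remain open. We do not know whether (2) implies (3) for infinite fields with $\dim_k\Omega_k<232$. We do not know whether (1) implies (3) for infinite fields with $\Omega_k=0$, such as $\mathbb Q$.
\end{remark}

We summarise the method. An infinite system of linear equations over a field is solvable once its finite subsystems are, so we look for a nonlinear obstruction.
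To a commutative $k$-algebra $Q$ we attach a proper triangulated category $\mathcal T(Q)$. A homomorphism $Q\to k$ gives a dg enhancement of $\mathcal T(Q)$, while a topological realisation gives a nonzero finite-dimensional quotient of $Q$.
The key input is a chain of natural transformations of a proper category. Each of them vanishes on every object, but their composite is nonzero, even when $k$-linearity is ignored.

Several ideas come from earlier work. Directed unions of algebraic categories, and obstructions in category cohomology, are used in \cite{Zhang}.
Gluing along $A_\infty$-bimodules, and derivations of a field as a source of higher operations that triangles cannot see, are used in \cite{RVdB,RSVdB}.
Ultraproducts of enhanced categories are studied in \cite{BSS}.

Section~\ref{sec_prelim} collects the background. Section~\ref{sec_main} gives an outline and then the proofs.

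\section{Preliminaries}\label{sec_prelim}

Fix a field $k$ and write $\otimes=\otimes_k$. Complexes are graded cohomologically.

\subsection{Triangulated categories}

A $k$-linear triangulated category is \emph{Hom-finite} if each $\Hom(X,Y)$ is finite-dimensional, and \emph{proper} if each $\bigoplus_n\Hom(X,Y[n])$ is finite-dimensional. Its \emph{cardinality} is the number of morphisms in a skeleton.

As in \cite{Zhang}, enhancements are linear over the base ring. Thus a triangulated category over $k$ is algebraic if it is $k$-linearly triangle equivalent to $H^0$ of a pretriangulated $k$-linear dg category \cite{KellerDG}.
This property passes to full triangulated subcategories, finite products and idempotent completions \cite{BS}.
A topological category is equivalent to a full triangulated subcategory of the homotopy category of a stable $\infty$-category. This is the only consequence of being topological that we use.

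\begin{lemma}[{\cite{Kelly}, \cite[\S8]{Christensen}}]\label{lem_ghost}
Let $\Lambda$ be a ring of global dimension $\leq\ell$. In $D(\Lambda)$, a composite of $\ell+1$ morphisms, each of which is zero on cohomology, is zero.
\end{lemma}

\subsection{Twisted complexes}

All $A_\infty$-categories, modules and module morphisms are strictly unital.
For an $A_\infty$-category $\mathcal G$, let $\Tw(\mathcal G)$ be the $A_\infty$-category of finite twisted complexes \cite{KellerAinf,Seidel}.
An object is a formal sum of shifted objects of $\mathcal G$ with a strictly triangular twist satisfying the Maurer--Cartan equation. The operations are obtained from those of $\mathcal G$ by inserting twists in all positions.
The category $H^0\Tw(\mathcal G)$ is triangulated and algebraic.

The next lemma is well known; see \cite[Lemma~3.7]{Seidel} and \cite{RSVdB}.

\begin{lemma}\label{lem_m3}
Let $\mathcal D\subseteq\Tw(\mathcal G)$ be a full subcategory, closed under shifts, such that $H^0\mathcal D\to H^0\Tw(\mathcal G)$ is an equivalence. Then the triangulated category $H^0\mathcal D$ is determined by the shift and the operations $m_1,m_2,m_3$ of $\mathcal D$.
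\end{lemma}

\begin{proof}
The underlying category depends only on $m_1$ and $m_2$.
Let $f:X\to Y$ be a closed morphism of degree zero in $\mathcal D$, with standard triangle $X\to Y\xrightarrow{i}C\xrightarrow{p}X[1]$ in $\Tw(\mathcal G)$.
A triangle $X\xrightarrow{f}Y\xrightarrow{g}Z\xrightarrow{g'}X[1]$ is distinguished if and only if there is $u:C\to Z$ in $H^0$ such that $ui=g$, $g'u=p$, and $\Hom(W,u)$ is bijective for all $W\in\mathcal D$.
These conditions involve only differentials and binary compositions in which one object is $C$ and the others lie in $\mathcal D$. They are computed by inserting $f$ at most once into operations of $\mathcal D$, so they involve only $m_1,m_2,m_3$.
\end{proof}

\subsection{Coherent transformations}

Let $F,F':\mathcal V\to\mathcal W$ be dg functors, with $\mathcal V$ small. A \emph{coherent transformation} $t:F\to F'$ is a sequence of maps
\[
t_n:\mathcal V(V_{n-1},V_n)\otimes\cdots\otimes\mathcal V(V_0,V_1)\longrightarrow\mathcal W(FV_0,F'V_n)\qquad(n\geq0)
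\]
of degree $|t|-n$ which vanish when an input is an identity.
With the Hochschild differential and the cup product, these are the morphisms of a dg category; they are the pre-natural transformations of \cite[\S1d]{Seidel}.
One has $(dt)_0=d(t_0)$.
A graded natural transformation is a coherent transformation with $t_n=0$ for $n\geq1$.

We say that $t$ has \emph{order $\geq r$} if $t_n=0$ for $n<r$. A composite of transformations of orders $\geq r$ and $\geq r'$ has order $\geq r+r'$.

\subsection{Category cohomology}

For a small category $\mathcal I$, let $\Mod\mathcal I$ be the category of functors from $\mathcal I$ to $k$-vector spaces, with the pointwise tensor product, and let $D(\mathcal I)$ be its derived category. We write $k$ for the constant functor.
The groups $H^n(\mathcal I;W)=\Hom_{D(\mathcal I)}(k,W[n])$ are computed by the standard complex with terms $\prod_{q_0\to\cdots\to q_n}W(q_n)$.
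In particular, $H^*(\mathcal I;k)$ is the cohomology ring of the classifying space of $\mathcal I$.

\subsection{Strongly compact cardinals}

Let $\mathcal P_\theta(X)$ be the set of subsets of $X$ of cardinality $<\theta$.
An ultrafilter on $\mathcal P_\theta(X)$ is \emph{fine} if it contains $\{S\mid x\in S\}$ for every $x\in X$. It is \emph{$\delta$-complete} if it is closed under intersections of fewer than $\delta$ sets.

\begin{definition}\label{def_compact}
An infinite cardinal $\theta$ is \emph{$\delta$-strongly compact} if $\mathcal P_\theta(X)$ carries a $\delta$-complete fine ultrafilter for every set $X$.
\end{definition}

For $\omega_1\leq\delta\leq\theta$ this is the notion of \cite{BM}, in its formulation by fine ultrafilters. The property passes from $\theta$ to all larger cardinals. It fails for $\delta>\theta$, as one sees by taking $X=\theta$.

\section{The main construction}\label{sec_main}

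\subsection{Outline}

\paragraph{Eight invisible maps.}
Let $\Gamma$ be the incidence category of a finite poset $\Pi$, twisted by a $2$-cocycle whose values are transcendental. Complexes of $\Pi$-modules act on $D(\Gamma)$ by tensor product.
Subsection~\ref{subsec_invisible} constructs maps $K_0\to K_1\to\cdots\to K_8$, each of which acts as zero on every object of $D(\Gamma)$. Their composite is nevertheless nonzero on a central extension $\tPi$ of $\Pi$. We obtain it from the fundamental class of a torus bundle.

\paragraph{The category $\mathcal T(Q)$.}
The two halves $K_0\to K_4$ and $K_4\to K_8$ are represented by coherent transformations $a$ and $b$ of order $\geq4$.
The multiplication table of $Q$ is recorded in a Hom-finite category $\mathcal C(Q)$. A homomorphism $\phi:Q\to k$ gives a representation of $\mathcal C(Q)$ by the transformations $\phi(x)a$ and $\phi(y)b$.
We glue the perfect complexes over $\Gamma$ to $\Gamma\otimes\mathcal C(Q)$ along this representation. By Lemma~\ref{lem_m3}, the resulting triangulated category does not depend on $\phi$. Hence $\mathcal T(Q)$ is defined as soon as such a $\phi$ exists on each finitely generated subalgebra.

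\paragraph{The obstruction.}
Any realisation of $\mathcal T(Q)$ gives a representation of $\mathcal C(Q)$ in a derived category. Some auxiliary objects of $\mathcal C(Q)$ force the morphism $1\in Q$ to act nontrivially. A dimension count then gives a nonzero finite-dimensional quotient of $Q$.

\paragraph{The choice of $Q$.}
For $\theta\leq|k|$ we take the field $k(z)$. For larger $\theta$ we take a reduced power of $k$, which has no such quotient unless there is a complete fine ultrafilter. If such ultrafilters do exist, an ultraproduct glues the local enhancements.

\subsection{Invisible maps}\label{subsec_invisible}

Let $\Pi$ be a finite poset, let $G$ be a free abelian group with basis $g_1,\dots,g_n$, written multiplicatively, and let $c$ be a normalised $2$-cocycle on the nerve of $\Pi$ with values in $G$.
Let $\tPi$ be the category with the objects of $\Pi$ and with $\tPi(p,q)=G$ for $p\leq q$. There are no other morphisms, and the composite of $g:p\to q$ and $g':q\to r$ is $gg'c(p,q,r)$.
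The group $G$ is central in $\tPi$, and there is a projection $\pi:\tPi\to\Pi$.

Choose $s_1,\dots,s_n\in k$ with $ds_1,\dots,ds_n$ linearly independent in $\Omega_k$. Put
\[
\Gamma=k\otimes_{\mathbb ZG}\mathbb Z\tPi,\qquad\text{where }g_i\text{ acts on }k\text{ as }s_i.
\]
This is a $k$-linear category in which $\Gamma(p,q)$ is one-dimensional for $p\leq q$ and zero otherwise.
A \emph{$\Gamma$-module} is a covariant $k$-linear functor to vector spaces; equivalently, it is a $\tPi$-module on which each $g_i$ acts as $s_i$.
If $V$ is a $\Gamma$-module and $W$ is a $\Pi$-module, then $V\otimes W=V\otimes\pi^*W$ is a $\Gamma$-module.

If all chains $p_0<\cdots<p_m$ in $\Pi$ have $m\leq\ell$, then the normalised bar resolution shows that $\Gamma$ has global dimension $\leq\ell$. The same holds for $\Mod\Pi$.

\begin{lemma}\label{lem_retraction}
There is an exact additive functor $\sigma:\Mod\tPi\to\Mod\Gamma$ whose restriction to $\Mod\Gamma$ is isomorphic to the identity.
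\end{lemma}

\begin{proof}
Let $\mathcal O$ be the completion of $kG$ at the maximal ideal $\mathfrak m=(g_1-s_1,\dots,g_n-s_n)$.
Extend $s_1,\dots,s_n$ to a set $\Sigma\subseteq k$ whose differentials form a basis of $\Omega_k$.
Then $\Sigma$ is algebraically independent over the prime field $\mathbb F$, and $k$ is formally \'etale over $\mathbb F(\Sigma)$ \cite[\S\S25--26]{Matsumura}.
Consider the homomorphism $\mathbb F(\Sigma)\to\mathcal O$ which sends $s_i$ to $g_i$ and fixes the other elements of $\Sigma$. It extends to a ring homomorphism $\vartheta:k\to\mathcal O$ which is the identity modulo $\mathfrak m$.

Since $G$ is central, a $\tPi$-module $W$ is a functor to $kG$-modules. Put $\sigma W=\mathcal O\otimes_{kG}W$, with $k$ acting through $\vartheta$.
On $\sigma W$ the element $g_i$ acts as $\vartheta(s_i)$, so $\sigma W$ is a $\Gamma$-module. The functor $\sigma$ is exact because $\mathcal O$ is flat over $kG$.
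If $W$ is a $\Gamma$-module, then $\mathfrak mW=0$, and hence $\sigma W\cong W$ naturally.
\end{proof}

\begin{definition}
A morphism $\alpha$ in $D(\Pi)$ is \emph{invisible} if $V\otimes\alpha=0$ in $D(\Gamma)$ for every complex $V$ of $\Gamma$-modules.
\end{definition}

\begin{lemma}\label{lem_invisible}
Suppose that $\Gamma$ has global dimension $\leq\ell$, and that $\pi^*\alpha$ factors through a morphism $\omega:k\to k[r]$ in $D(\tPi)$ with $r>\ell$. Then $\alpha$ is invisible.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem_retraction}, $V\otimes\alpha$ is isomorphic to $\sigma(V\otimes\pi^*\alpha)$, which factors through $\sigma(V\otimes\omega)$.
Write $\omega$ as a composite of $r$ shifted connecting morphisms of short exact sequences $0\to W'\to W\to W''\to0$ of $\tPi$-modules.
The map $H^*(V\otimes W)\to H^*(V\otimes W'')$ is surjective, because $H^*(V\otimes W)=H^*(V)\otimes W$. Hence each connecting morphism becomes zero on cohomology after tensoring with $V$.
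The exact functor $\sigma$ preserves this property, so $\sigma(V\otimes\omega)=0$ by Lemma~\ref{lem_ghost}.
\end{proof}

The right adjoint $\pi_*$ of $\pi^*$ takes $G$-invariants. Evaluation at $q$, as a functor from $\tPi$-modules to $kG$-modules, has an exact left adjoint and so preserves injectives. Therefore
\begin{equation}\label{eq_pushforward}
(R^j\pi_*W)(q)=H^j(G;W(q)).
\end{equation}

The \emph{face poset} of a simplicial complex is the set of its simplices, ordered by inclusion. Its classifying space is homeomorphic to the complex.

\begin{lemma}\label{lem_bundle}
Let $\Pi_0$ be the face poset of a triangulation of $Y$, the connected sum of $29$ copies of $\mathbb{CP}^2$. Let $G_0=H_2(Y;\mathbb Z)\cong\mathbb Z^{29}$, and let $c_0$ represent the tautological class in $H^2(Y;G_0)$.
There are morphisms $\alpha:k\to L$ in $D(\Pi_0)$ and $0\neq\omega:k\to k[33]$ in $D(\tPi_0)$ such that:
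\begin{enumerate}
\item the total cohomology of $L$ is finite-dimensional and lies in negative degrees;
\item $\omega=\varepsilon\circ\pi^*\alpha$ for some $\varepsilon:\pi^*L\to k[33]$;
\item $\pi^*\alpha$ factors through $\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Centrality gives an action $\mu:G_0\times\tPi_0\to\tPi_0$, where $G_0$ is viewed as a category with one object.
It makes the nerve of $\tPi_0$ a principal bundle over the nerve of $\Pi_0$, with structure group the nerve of $G_0$ and characteristic class $\pm[c_0]$.
Hence the classifying space of $\tPi_0$ is homotopy equivalent to the total space $\widetilde Y$ of a principal $(S^1)^{29}$-bundle over $Y$, for which the boundary map $\pi_2(Y)\to G_0$ is bijective.
Thus $\widetilde Y$ is a simply connected closed manifold of dimension $33$. By Poincar\'e duality,
\[
H^{33}(\tPi_0;k)=k\omega\neq0,\qquad H^{32}(\tPi_0;k)=0.
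\]

Put $L=R\pi_*k[33]$ and let $\alpha$ be adjoint to $\omega$. By \eqref{eq_pushforward}, the cohomology of $L$ is finite-dimensional and lies in degrees $[-33,-4]$. This proves (1), and the counit gives (2).

Let $\pr:G_0\times\tPi_0\to\tPi_0$ be the projection, so that $\pi\mu=\pi\pr$.
The base change map $\pi^*R\pi_*k\to R\pr_*k$ is an isomorphism, because at each object both sides compute $H^*(G_0;k)$.
Under this isomorphism $\pi^*\alpha$ is adjoint to $\mu^*\omega\in H^{33}(G_0\times\tPi_0;k)$.

The K\"unneth components of $\mu^*\omega$ are given by the action of the Pontryagin algebra $H_*(G_0;k)$ on $\omega$.
This is an exterior algebra generated in degree one, and $H_1(G_0;k)\cdot\omega\subseteq H^{32}(\tPi_0;k)=0$. Hence $\mu^*\omega=\pr^*\omega$.
It follows that $\pi^*\alpha$ is the composite of $\omega$ with the unit $k[33]\to R\pr_*k[33]$, which proves (3).
\end{proof}

Call a finite-dimensional $\Pi$-module $W$ \emph{admissible} if $V\otimes W$ is projective for every projective $\Gamma$-module $V$. The constant module is admissible, and so are finite sums and tensor products of admissible modules.

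\begin{proposition}\label{prop_chain}
Suppose that $\Omega_k\neq0$. One can choose $\Pi$, $G$, $c$, the $s_i$, and bounded complexes of admissible modules
\[
k=K_0\subseteq K_1\subseteq\cdots\subseteq K_8
\]
such that:
\begin{enumerate}
\item $K_8$ lies in degrees $\leq0$, and its term in degree zero is $K_0$;
\item each inclusion $K_{j-1}\to K_j$ is invisible;
\item the inclusion $w:K_0\to K_8$ is nonzero in $D(\Pi)$.
\end{enumerate}
If $\dim_k\Omega_k\geq232$, one can arrange in addition that $\pi^*w\neq0$ in $D(\tPi)$.
\end{proposition}

\begin{proof}
Suppose first that $\dim_k\Omega_k\geq232$. Take
\[
\Pi=\Pi_0^8,\qquad G=G_0^8\cong\mathbb Z^{232},\qquad \tPi=\tPi_0^8.
\]
Chains in $\Pi$ have length $\leq32$, so $\Gamma$ has global dimension $\leq32$.

The fibre of the morphism $\alpha$ of Lemma~\ref{lem_bundle} has cohomology in degrees $\leq0$. Represent it by a bounded complex $F$ of finitely generated projective $\Pi_0$-modules in degrees $\leq0$, and replace $L$ by the cone of $F\to k$.
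Then $L$ lies in degrees $\leq0$, one has $L^0=k$, and $\alpha$ is the inclusion of $L^0$.
Let $L_i$, $\alpha_i$, $\omega_i$ be the pullbacks of $L$, $\alpha$, $\omega$ along the $i$-th projection.

We check that the terms of $L_i$ are admissible. An indecomposable projective $\Pi_0$-module corresponds to a simplex $\tau$. Its pullback $W$ equals $k$ on $\{q\mid q_i\supseteq\tau\}$ and vanishes elsewhere.
If $p_i\cup\tau$ is not a simplex, then $\Gamma(p,-)\otimes W=0$. Otherwise $\Gamma(p,-)\otimes W\cong\Gamma(p',-)$, where $p'$ is obtained from $p$ by replacing $p_i$ with $p_i\cup\tau$.

Put $K_j=L_1\otimes\cdots\otimes L_j$. Then (1) holds, and the inclusion $K_{j-1}\to K_j$ is $K_{j-1}\otimes\alpha_j$.
Since $33>32$, Lemmas~\ref{lem_invisible} and~\ref{lem_bundle}(3) show that $\alpha_j$ is invisible. This gives (2).
By Lemma~\ref{lem_bundle}(2), the product $\omega_1\cdots\omega_8\in H^{264}(\tPi;k)$ factors through $\pi^*w$. This product is nonzero by the K\"unneth formula. Hence $\pi^*w\neq0$, and (3) follows.

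If we only know that $\Omega_k\neq0$, let $\Pi$ be the face poset of a triangulation of $\mathbb{CP}^8$. Take $G=\mathbb Z$, and let $c$ represent a generator of $H^2(\mathbb{CP}^8;\mathbb Z)$.
Let $\alpha:k\to k[2]$ be the image of $[c]$ in $H^2(\Pi;k)$. The cocycle $c$ becomes a coboundary on $\tPi$, so $\pi^*\alpha=0$, and $\alpha$ is invisible by Lemma~\ref{lem_retraction}.
Represent $\alpha$ by an inclusion $k\to L$ as above, and put $K_j=L^{\otimes j}$. Then $w$ represents $[c]^8\neq0$ in $H^{16}(\Pi;k)$.
\end{proof}

We fix these data, and assume $\pi^*w\neq0$ when $\dim_k\Omega_k\geq232$.
Write $K=K_8$, let $K^{\geq-j}$ be its subcomplex of terms of degree $\geq-j$, and choose $N\geq1$ with $K=K^{\geq-N}$.

\subsection{The category \texorpdfstring{$\mathcal T(Q)$}{T(Q)}}\label{subsec_TQ}

Let $\mathcal V$ be the dg category of bounded complexes of finitely generated projective $\Gamma$-modules. We keep one complex in each isomorphism class, so that $\mathcal V$ has cardinality $|k|$.
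A bounded complex $M$ of admissible modules gives a dg functor $-\otimes M$ from $\mathcal V$ to complexes of $\Gamma$-modules.
Let $\mathcal M$ be the dg category of such complexes $M$, with the coherent transformations between these functors as morphisms. We regard graded maps of complexes as morphisms of $\mathcal M$.

\begin{lemma}\label{lem_abe}
There are closed morphisms of degree zero in $\mathcal M$,
\[
a:K_0\to K_4,\qquad b:K_4\to K,\qquad e:K\to K,
\]
such that $a$ and $b$ have order $\geq4$, the morphism $e$ is cohomologous to $1$, and $ew=ba$.
\end{lemma}

\begin{proof}
Let $\iota_j:K_{j-1}\to K_j$ be the inclusion. For $V\in\mathcal V$, the map $V\otimes\iota_j$ is zero in $D(\Gamma)$ and its source is a bounded complex of projectives. It is therefore null-homotopic.
A choice of homotopy for each $V$ defines a coherent transformation $t^{(j)}$ of degree $-1$, with no higher components. Then $a_j=\iota_j-dt^{(j)}$ has order $\geq1$.
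Put $a=a_4a_3a_2a_1$ and $b=a_8a_7a_6a_5$.

One has $ba=w+dt$ for some $t:K_0\to K$. Let $\rho:K\to K_0$ be the graded projection onto the term of degree zero, and put $e=1+d(t\rho)$.
Since $w$ is closed and $\rho w=1$, we get $ew=w+dt=ba$.
\end{proof}

Let $Q$ be a nonzero commutative $k$-algebra. Below, $U$ and $U'$ range over the finite-dimensional subspaces of $Q$ which contain $1$, and $UU'$ is the span of their products.

\begin{definition}
The $k$-linear category $\mathcal C=\mathcal C(Q)$ has objects $A_U$, $B$, $C_U$ and $Z_1,\dots,Z_N$. Its nonzero Hom spaces are the following subspaces of $Q$:
\begin{gather*}
\mathcal C(A_U,B)=\mathcal C(B,C_U)=U,\qquad \mathcal C(A_U,C_{U'})=UU',\qquad \mathcal C(B,B)=k,\\
\mathcal C(A_U,A_{U'})=\mathcal C(C_{U'},C_U)=k\qquad(U'\subseteq U),\\
\mathcal C(A_U,Z_j)=\mathcal C(Z_i,Z_j)=\mathcal C(Z_j,C_U)=k\qquad(1\leq i\leq j\leq N).
\end{gather*}
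Composition is multiplication in $Q$. We put $Z_0=A_k$. An unlabelled arrow of $\mathcal C$ denotes $1\in Q$.
\end{definition}

Put
\[
\Psi A_U=K_0,\qquad \Psi B=K_4,\qquad \Psi C_U=K,\qquad \Psi Z_j=K^{\geq-j}.
\]
When $\mathcal C(X,X')\neq0$, define $\Psi_{X,X'}:\Psi X\to\Psi X'$ in $\mathcal M$ as follows.
It is $a$, $b$, $ba$ for the pairs $(A_U,B)$, $(B,C_U)$, $(A_U,C_{U'})$, respectively. For $(Z_j,C_U)$ it is the inclusion followed by $e$. In the other cases it is the identity or the inclusion.
Since $ew=ba$, these morphisms are compatible with composition.

A \emph{point} of $Q$ is a $k$-algebra homomorphism $\phi:Q\to k$. It defines a $k$-linear functor
\[
\Phi_\phi:\mathcal C\longrightarrow Z^0\mathcal M,\qquad X\longmapsto\Psi X,\qquad (x:X\to X')\longmapsto\phi(x)\Psi_{X,X'}.
\]
For each pair $(X,X')$, either $\mathcal C(X,X')\subseteq k$ or $\Psi_{X,X'}$ has order $\geq4$. Hence
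\begin{equation}\label{eq_independent}
\text{the components }\Phi_\phi(x)_n\text{ with }n\leq3\text{ do not depend on }\phi.
\end{equation}

Put $\mathcal A=\mathcal V^{\mathrm{op}}$ and $\mathcal R=\Gamma\otimes\mathcal C$. The objects of $\mathcal R$ are pairs $(q,X)$, and its morphisms have degree zero.
The assignment $V\mapsto(V\otimes\Psi X)(q)$ is a right dg $\mathcal A$-module.
Evaluation at $q$ turns $\Phi_\phi(x)$ into a morphism of $A_\infty$-modules, and these morphisms commute strictly with the action of $\Gamma$ on $q$.
We obtain a $k$-linear functor from $\mathcal R$ to right $A_\infty$-modules over $\mathcal A$. In other words, we obtain an $A_\infty$-bimodule whose operations have at most one input from $\mathcal R$.

Let $\mathcal G_\phi$ be the $A_\infty$-category obtained by gluing along this bimodule. It contains $\mathcal A$ and $\mathcal R$ as full subcategories, and
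\[
\mathcal G_\phi(V,(q,X))=(V\otimes\Psi X)(q),\qquad \mathcal G_\phi((q,X),V)=0.
\]
Besides the operations of $\mathcal A$, of $\mathcal R$ and of the dg modules above, its only operations are
\begin{equation}\label{eq_operations}
m_{n+2}(\gamma\otimes x,y,f_1,\dots,f_n)=\pm\,\gamma\cdot\Phi_\phi(x)_n(f_n,\dots,f_1)(y)\qquad(n\geq0).
\end{equation}
Here $\gamma\otimes x$ is a morphism of $\mathcal R$, the element $y$ lies in the bimodule, and the $f_i$ are morphisms of $\mathcal A$.

Let $\mathcal D_\phi\subseteq\Tw(\mathcal G_\phi)$ consist of the twisted complexes in which at most one summand is a shift of an object of $\mathcal A$.

\begin{proposition}\label{prop_independent}
The category $H^0\mathcal D_\phi$ is a proper algebraic triangulated category over $k$, and it does not depend on $\phi$.
\end{proposition}

\begin{proof}
There are no nonzero morphisms from $\mathcal R$ to $\mathcal A$. Hence every twisted complex over $\mathcal G_\phi$ is the cone of a closed morphism from an object of $\Tw(\mathcal A)$ to an object of $\Tw(\mathcal R)$.
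Since $\mathcal A$ is pretriangulated, we may replace the source by an object of $\mathcal A$. Thus $H^0\mathcal D_\phi\to H^0\Tw(\mathcal G_\phi)$ is an equivalence.
This category is algebraic, and it is proper because all Hom complexes of $\mathcal G_\phi$ are finite-dimensional.

Twists are strictly triangular, so the twist of an object of $\mathcal D_\phi$ has no entry in $\mathcal A$.
Its Maurer--Cartan equation therefore involves \eqref{eq_operations} only for $n=0$. Likewise, the operation $m_j$ of $\mathcal D_\phi$ involves \eqref{eq_operations} only for $n\leq j$.
By \eqref{eq_independent}, the objects of $\mathcal D_\phi$, the shift, and the operations $m_1,m_2,m_3$ do not depend on $\phi$. Now apply Lemma~\ref{lem_m3}.
\end{proof}

For an algebra $Q$ which has a point, denote this triangulated category by $\mathcal T_0(Q)$.
If $Q'\subseteq Q$ is a subalgebra, then $\mathcal C(Q')$ is a full subcategory of $\mathcal C(Q)$. Computing with $\phi$ and $\phi|_{Q'}$, we see that $\mathcal T_0(Q')$ is a full triangulated subcategory of $\mathcal T_0(Q)$.

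\begin{definition}
The algebra $Q$ is \emph{$\theta$-solvable} if every subalgebra generated by fewer than $\theta$ elements has a point.
In that case, let $\mathcal T(Q)$ be the idempotent completion of the directed union $\bigcup_{Q'}\mathcal T_0(Q')$, where $Q'$ ranges over the finitely generated subalgebras of $Q$.
\end{definition}

\begin{proposition}\label{prop_local}
If $Q$ is $\theta$-solvable, then $\mathcal T(Q)$ is a proper, idempotent complete, $\theta$-dg enhanced triangulated category over $k$, of cardinality $|Q|$.
\end{proposition}

\begin{proof}
A directed union of triangulated categories along full triangle embeddings is triangulated, and so is its idempotent completion \cite{BS}. Properness is inherited, and the cardinality is clear from the construction.

Each object of $\mathcal T(Q)$ is a summand of an object defined over a finitely generated subalgebra.
Hence a set $S$ of fewer than $\theta$ objects lies in the idempotent completion of $\mathcal T_0(Q')$, for some $Q'$ generated by fewer than $\theta$ elements.
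This completion is algebraic by Proposition~\ref{prop_independent}, and it contains $\thick(S)$ up to isomorphism.
\end{proof}

Write $P_p$ for the projective module $\Gamma(p,-)$, viewed as an object of $\mathcal A$. Then $\mathcal A(P_p,P_{p'})=\Gamma(p,p')$.

\begin{remark}
The objects $P_p$ and $(q,X)$ are exceptional and generate $\mathcal T(Q)$, and any finite set of them can be ordered as an exceptional collection.
By Orlov's theorem \cite{Orlov}, a proper algebraic category with a full exceptional collection embeds into the bounded derived category of a smooth projective variety.
Hence every finitely generated thick subcategory of $\mathcal T(Q)$ has such an embedding.
\end{remark}

\subsection{The topological obstruction}\label{subsec_obstruction}

Let $Q$ be $\aleph_0$-solvable and write $\mathcal T=\mathcal T(Q)$. Let $\Mod\text{-}\Gamma$ be the category of contravariant $k$-linear functors from $\Gamma$ to vector spaces. We treat two cases together.
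\begin{enumerate}
\item[(T)] $\mathcal T$ is topological and $\pi^*w\neq0$. Put $\mathcal I=\tPi$, and let $\mathcal H$ be the category of all functors $\tPi\to\Mod\text{-}\Gamma$.
\item[(A)] $\mathcal T$ is algebraic over $k$. Put $\mathcal I=\Pi$, and let $\mathcal H$ be the category of $k$-linear functors $\Gamma\to\Mod\text{-}\Gamma$.
\end{enumerate}
In both cases $\mathcal H$ is a $k$-linear abelian category. A complex $M$ of $\Pi$-modules defines a complex $\Gamma_M$ in $\mathcal H$ by
\[
\Gamma_M(p,q)=\Gamma(p,q)\otimes M(q).
\]

\begin{lemma}\label{lem_ext}
Let $M$ be a bounded complex of finite-dimensional $\Pi$-modules. Then
\[
\Hom_{D(\mathcal H)}(\Gamma_k,\Gamma_M)\cong\Hom_{D(\mathcal I)}(k,M)
\]
naturally in $M$, and this space is finite-dimensional. Moreover, $\Gamma_w:\Gamma_k\to\Gamma_K$ is nonzero in $D(\mathcal H)$.
\end{lemma}

\begin{proof}
Consider case (T). The functor $\Gamma_k:q\mapsto\Gamma(-,q)$ takes projective values, so its bar resolution is a projective resolution in $\mathcal H$.
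Applying $\Hom_{\mathcal H}(-,\Gamma_M)$ gives a double complex with terms
\[
\prod_{q_0\to\cdots\to q_n}\Gamma(q_0,q_n)\otimes M(q_n),
\]
indexed by strings in $\tPi$. The composite of a string is a basis vector of $\Gamma(q_0,q_n)$. These basis vectors identify the double complex with the standard complex computing $H^*(\tPi;M)$.

In case (A), the $k$-linear bar resolution gives terms
\[
\prod_{q_0\leq\cdots\leq q_n}\Hom_k\bigl(\Gamma(q_{n-1},q_n)\otimes\cdots\otimes\Gamma(q_0,q_1),\ \Gamma(q_0,q_n)\otimes M(q_n)\bigr).
\]
Composition identifies the source with $\Gamma(q_0,q_n)$, and we obtain the standard complex computing $H^*(\Pi;M)$.

The groups are finite-dimensional because $\Pi$ is finite; in case (T) we also use \eqref{eq_pushforward}.
The identity of $\Gamma_k$ corresponds to $1\in H^0(\mathcal I;k)$. By naturality, $\Gamma_w$ corresponds to $\pi^*w$ in case (T) and to $w$ in case (A), and these are nonzero.
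\end{proof}

Put $X_j=\Gamma_{K^{\geq-j}}$ and $M_j=\Gamma_{K^{-j}}$. For $1\leq j\leq N$ there is a distinguished triangle
\begin{equation}\label{eq_triangle}
X_{j-1}\longrightarrow X_j\longrightarrow M_j[j]\longrightarrow X_{j-1}[1].
\end{equation}

\begin{lemma}\label{lem_functor}
There is an additive functor $h:\mathcal C\to D(\mathcal H)$ with isomorphisms $H^n(hX)\cong H^n(\Gamma_{\Psi X})$ in $\mathcal H$, under which:
\begin{enumerate}
\item an endomorphism $\beta\in k=\mathcal C(X,X)$ acts as the scalar $\beta$, and the arrows $A_U\to A_k$, $C_k\to C_U$ and $Z_N\to C_k$ act as identities;
\item the long exact cohomology sequence of a triangle on $hZ_{j-1}\to hZ_j$ is isomorphic to that of \eqref{eq_triangle}, up to signs.
\end{enumerate}
\end{lemma}

\begin{proof}
The full subcategory $\mathcal R\subseteq\mathcal T$ has no morphisms of nonzero degree, and neither has the subcategory on the $P_p$.
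We use this to construct a triangulated category $\mathcal F$ of coherent diagrams, an additive functor $X\mapsto\mathbf X$ from $\mathcal C$ to $\mathcal F$, and a triangle functor $E:\mathcal F\to D(\mathcal H)$.
The underlying diagram of $\mathbf X$ in $\mathcal T$ will be $q\mapsto(q,X)$, and for $\mathbf Y\in\mathcal F$ we will have
\begin{equation}\label{eq_cohomology}
H^n(E\mathbf Y)(p,q)=\Hom(P_p,\mathbf Y(q)[n])
\end{equation}
naturally in $p$, $q$ and $\mathbf Y$.

In case (T), embed $\mathcal T$ into the homotopy category of a stable $\infty$-category $\mathcal E$, and let $\mathcal F$ be the homotopy category of $\Fun(\tPi,\mathcal E)$.
The finite sums of objects of $\mathcal R$ span a full subcategory of $\mathcal E$ with discrete mapping spaces. This subcategory is therefore equivalent to the ordinary additive closure $\mathcal R^\oplus$.
Restricting along $\tPi\times\mathcal C^\oplus\to\mathcal R^\oplus$ gives a functor $\mathcal C^\oplus\to\mathcal F$. It preserves finite sums and hence is additive.

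The endomorphism ring spectrum of $P=\bigoplus_pP_p$ is discrete, equal to the algebra of $\Gamma$. Its right modules form the derived $\infty$-category of $\Mod\text{-}\Gamma$ \cite[Remark~7.1.1.16]{HA}.
The mapping spectrum out of $P$ is thus an exact functor from $\mathcal E$ to this derived $\infty$-category.
Diagrams of shape $\tPi$ in the latter have homotopy category $D(\mathcal H)$ \cite[Proposition~1.3.4.25]{HA}. This defines $E$.

In case (A), let $\mathcal E$ be a dg enhancement, and let $\mathcal F$ be the derived category of $k$-linear functors from $\Gamma$ to right dg $\mathcal E$-modules.
A full dg subcategory $\mathcal E'\subseteq\mathcal E$ with cohomology in degree zero is joined to $H^0\mathcal E'$ by the quasi-equivalences $\mathcal E'\leftarrow\tau_{\leq0}\mathcal E'\to H^0\mathcal E'$.
Applied to $\mathcal R$, this turns the Yoneda embedding into a $k$-linear functor from $\Gamma\otimes\mathcal C$ to dg $\mathcal E$-modules, which defines $X\mapsto\mathbf X$. Applied to the $P_p$, it turns restriction of modules into the functor $E$.

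In both cases put $hX=E\mathbf X$. By construction $\mathcal G_\phi(P_p,(q,X))=\Gamma_{\Psi X}(p,q)$, so \eqref{eq_cohomology} gives $H^n(hX)\cong H^n(\Gamma_{\Psi X})$.
A morphism $x$ of $\mathcal C$ acts through the component $\Phi_\phi(x)_0$, for a point $\phi$ of any subalgebra over which $x$ is defined. This proves (1), since $e$ is cohomologous to $1$.

For (2), let $\mathbf Y$ be the cone of $\mathbf Z_{j-1}\to\mathbf Z_j$ in $\mathcal F$. Let $Y(q)\in\mathcal T$ be the standard cone of $(q,Z_{j-1})\to(q,Z_j)$ in $\Tw(\mathcal R)$; it is functorial in $q\in\Gamma$.
For each $q$, choose an isomorphism $\mathbf Y(q)\cong Y(q)$ compatible with the two triangles.

The group $\Hom((q,Z_{j-1})[1],Y(q'))$ is the kernel of
\[
\mathcal R\bigl((q,Z_{j-1}),(q',Z_{j-1})\bigr)\longrightarrow\mathcal R\bigl((q,Z_{j-1}),(q',Z_j)\bigr),
\]
and this map is bijective. So a morphism $\mathbf Y(q)\to Y(q')$ is determined by its restriction to $(q,Z_j)$. It follows that the chosen isomorphisms are natural in $q$.

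The arrow $Z_{j-1}\to Z_j$ acts by the inclusion $K^{\geq1-j}\to K^{\geq-j}$, with no higher components.
Hence the Hom complexes from $P_p$ to $Y(q)$ form the cone of $X_{j-1}\to X_j$, compatibly with the actions on $p$ and $q$. Now (2) follows from \eqref{eq_cohomology}.
\end{proof}

The next argument is the reconstruction of a complex from its stupid filtration; compare \cite[\S3.1]{BBD}.

\begin{lemma}\label{lem_nonzero}
The morphism $h(A_k\to C_k)$ is nonzero.
\end{lemma}

\begin{proof}
We construct isomorphisms $\psi_j:hZ_j\to X_j$, compatible with the maps from index $j-1$ to index $j$. We also require that $\psi_j$ induces on $H^{-j}$ the isomorphism of Lemma~\ref{lem_functor}, up to sign.
The isomorphism $\psi_0$ exists because $hZ_0$ has cohomology only in degree zero.

Suppose that $\psi_{j-1}$ is given. By Lemma~\ref{lem_functor}(2), the cone of $hZ_{j-1}\to hZ_j$ is isomorphic to $M_j[j]$. Thus $hZ_j$ and $X_j$ are the cones of morphisms
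\[
M_j[j-1]\longrightarrow hZ_{j-1},\qquad M_j[j-1]\longrightarrow X_{j-1},
\]
which correspond under $\psi_{j-1}$ on $H^{1-j}$, up to sign.
The complex $X_{j-1}$ has no cohomology below degree $1-j$, so a morphism $M_j[j-1]\to X_{j-1}$ is determined by its effect on $H^{1-j}$.
Therefore $(\pm1,\psi_{j-1})$ extends to an isomorphism of triangles, which defines $\psi_j$. It has the required effect on $H^{-j}$ because $H^{-j}(X_j)\to M_j$ is injective.

It follows that $h(Z_0\to Z_N)$ is isomorphic to $\Gamma_w$, which is nonzero by Lemma~\ref{lem_ext}. Finally, $h(Z_N\to C_k)$ is invertible by Lemma~\ref{lem_functor}(1).
\end{proof}

\begin{proposition}\label{prop_obstruction}
In both cases \textup{(T)} and \textup{(A)}, the algebra $Q$ has a nonzero finite-dimensional quotient algebra.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem_functor}(1), the morphisms $i_U=h(A_U\to A_k)$ and $j_U=h(C_k\to C_U)$ are invertible. For $x\in U$, $y\in U'$ and $z\in UU'$, put
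\begin{align*}
\xi(x)&=h(x:A_U\to B)\circ i_U^{-1}&&\in\Hom(hA_k,hB),\\
\eta(y)&=j_{U'}^{-1}\circ h(y:B\to C_{U'})&&\in\Hom(hB,hC_k),\\
\zeta(z)&=j_{U'}^{-1}\circ h(z:A_U\to C_{U'})\circ i_U^{-1}&&\in\Hom(hA_k,hC_k).
\end{align*}
These values do not change when $U$ and $U'$ are enlarged, so $\xi$, $\eta$, $\zeta$ are additive maps on $Q$. By functoriality and Lemma~\ref{lem_nonzero},
\begin{equation}\label{eq_product}
\zeta(yx)=\eta(y)\circ\xi(x),\qquad\zeta(1)\neq0.
\end{equation}

Let $\beta\in k$ act on $\mathbb H=\Hom(hA_k,hB)$ by composition with $h(\beta\cdot1_B)$. This makes $\mathbb H$ a vector space and $\xi$ a linear map. We claim that $\mathbb H$ is finite-dimensional for this action.

The images of the groups $\Hom(hA_k,\tau_{\leq n}hB)$ form a finite filtration of $\mathbb H$ by subspaces. Since $hA_k\cong\Gamma_k$, the $n$-th factor is a subquotient of
\[
\Hom_{D(\mathcal H)}\bigl(\Gamma_k,H^n(hB)[-n]\bigr),\qquad H^n(hB)\cong\Gamma_{H^n(K_4)},
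\]
compatibly with the action. On this group $\beta$ acts as the usual scalar, by Lemma~\ref{lem_functor}(1). The claim now follows from Lemma~\ref{lem_ext}.

Thus $\ker\xi$ has finite codimension in $Q$. By \eqref{eq_product}, the ideal which it generates lies in $\ker\zeta$, and so does not contain $1$.
\end{proof}

\subsection{Ultrafilters and the proof of the main theorem}

\begin{lemma}\label{lem_algebra}
Suppose that $k$ is infinite and that $\theta$ is not $|k|^+$-strongly compact. Then there is a nonzero $\theta$-solvable algebra $Q$ with no nonzero finite-dimensional quotient. If $\theta\leq|k|$, one can take $|Q|=|k|$.
\end{lemma}

\begin{proof}
If $\theta\leq|k|$, take $Q=k(z)$. Fewer than $\theta$ rational functions have fewer than $|k|$ poles in total. Evaluation at any other element of $k$ is a point of the subalgebra which they generate.

Suppose that $\theta>|k|$. Choose a set $X$ such that $I=\mathcal P_\theta(X)$ carries no $|k|^+$-complete fine ultrafilter.
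Let $\mathfrak a\subseteq k^I$ be the ideal of functions $f$ which vanish on $\{S\mid S\supseteq F_f\}$ for some finite set $F_f\subseteq X$. Put $Q=k^I/\mathfrak a$.

A subalgebra of $Q$ generated by fewer than $\theta$ elements is the image of a subalgebra $Q''\subseteq k^I$ with $|Q''|<\theta$.
The union $S$ of the sets $F_f$, for $f\in Q''\cap\mathfrak a$, belongs to $I$. Evaluation at $S$ kills $Q''\cap\mathfrak a$ and so gives a point. Thus $Q$ is $\theta$-solvable.

The maximal ideals of $k^I$ correspond to the ultrafilters on $I$, and those containing $\mathfrak a$ correspond to the fine ones. So every residue field of $Q$ at a maximal ideal is an ultrapower $k^I/\mathcal U$ with $\mathcal U$ fine.
Since $\mathcal U$ is not $|k|^+$-complete, $I$ has a partition into at most $|k|$ sets, none of which lies in $\mathcal U$. Equivalently, some $f:I\to k$ has no fibre in $\mathcal U$.
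A nonzero polynomial has finitely many roots, so $f$ is transcendental over $k$ in $k^I/\mathcal U$. Hence $Q$ has no nonzero finite-dimensional quotient.
\end{proof}

\begin{proposition}\label{prop_ultraproduct}
Let $\mathcal T$ be an essentially small $\theta$-dg enhanced triangulated category over any field $k$. Suppose that either
\begin{enumerate}
\item all Hom sets of $\mathcal T$ are finite; or
\item all Hom sets of $\mathcal T$ have cardinality $\leq\lambda$, where $\lambda$ is infinite and $\theta$ is $\lambda^+$-strongly compact.
\end{enumerate}
Then $\mathcal T$ is algebraic.
\end{proposition}

\begin{proof}
We may assume that $\mathcal T$ is small. Choose a fine ultrafilter $\mathcal U$ on $I=\mathcal P_\theta(\operatorname{Ob}\mathcal T)$. One always exists, and in case (2) we take it to be $\lambda^+$-complete.
For each $S\in I$, choose a dg enhancement $\mathcal E_S$ of $\thick(S)$. After passing to twisted complexes, we may assume that $\mathcal E_S$ is closed under shifts and cones. The same then holds for the $k$-linear dg category
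\[
\mathcal E=\varinjlim_{J\in\mathcal U}\ \prod_{S\in J}\mathcal E_S.
\]
Products and filtered colimits of vector spaces are exact. Hence there is a $k$-linear triangle equivalence
\[
H^0\mathcal E\simeq\varinjlim_{J\in\mathcal U}\ \prod_{S\in J}\thick(S).
\]

Since $\mathcal U$ is fine, each object or morphism of $\mathcal T$ lies in $\thick(S)$ for $\mathcal U$-almost all $S$. Constant families therefore define a $k$-linear triangle functor $\mathcal T\to H^0\mathcal E$.
On a Hom set $H$ it induces the diagonal map $H\to H^I/\mathcal U$. This map is injective, and it is surjective because in both cases every function $I\to H$ is constant on a member of $\mathcal U$.
So $\mathcal T$ is equivalent to a full triangulated subcategory of $H^0\mathcal E$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
A field with $\Omega_k\neq0$ is infinite, so the Hom sets of a Hom-finite category over $k$ have cardinality $\leq|k|$. Thus (3) implies (1) by Proposition~\ref{prop_ultraproduct}. Clearly (1) implies (2).

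Suppose that (3) fails, and take $Q$ as in Lemma~\ref{lem_algebra}.
By Proposition~\ref{prop_local}, $\mathcal T(Q)$ is proper, idempotent complete and $\theta$-dg enhanced, and it has cardinality $|k|$ if $\theta\leq|k|$.
By Proposition~\ref{prop_obstruction}, it is not algebraic, and it is not topological if $\dim_k\Omega_k\geq232$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_complex}]
If an $\omega_1$-complete ultrafilter is not $\kappa$-complete for all $\kappa$, then the largest $\kappa$ for which it is $\kappa$-complete is measurable, and in particular exceeds $2^{\aleph_0}$ \cite[Chapter~10]{Jech}.
So $\theta$ is $|\mathbb C|^+$-strongly compact if and only if it is $\omega_1$-strongly compact. This property passes to larger cardinals, and the first claim follows from the Main Theorem.
A fine ultrafilter on $\mathcal P_\theta(\theta)$ is never $\theta^+$-complete. If it is $\omega_1$-complete, it therefore yields a measurable cardinal $\leq\theta$.
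\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_bound}]
If $\theta$ is $\lambda^+$-strongly compact, apply Proposition~\ref{prop_ultraproduct}.
Otherwise let $k'$ be a purely transcendental extension of $k$ of degree $\lambda$. Then $|k'|=\lambda$ and $\Omega_{k'}$ is infinite-dimensional.
The Main Theorem gives a Hom-finite nontopological $\theta$-dg enhanced category over $k'$. Its Hom sets have cardinality $\leq\lambda$, and it remains $\theta$-dg enhanced over $k$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_ring}]
Let $k$ be a purely transcendental extension of degree $\theta$ of the quotient of $R$ by a maximal ideal. Then $\theta\leq|k|\leq\max(\theta,|R|)$, so $\theta$ is not $|k|^+$-strongly compact.
Let $\mathcal T$ be the counterexample of cardinality $|k|$ given by the Main Theorem, viewed as a category over $R$.
The product $\mathcal T\times K^b(\operatorname{proj}R)$ is $\theta$-dg enhanced and has cardinality $\max(\theta,|R|)$. It is not topological because it contains $\mathcal T$, and $R$ acts faithfully on its second factor.
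\end{proof}

\end{document}
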